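\documentclass[10pt, a4paper]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremnonum}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sign}{sign}

\title{The codimension of flexible polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the number of coincidences needed to make a polyhedron flexible grows linearly with the size of its moving part.
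If a triangulated sphere with distinct vertices flexes in three-dimensional space, and $n$ of its vertices lie on edges with varying dihedral angle, then its edge lengths satisfy more than $n/2$ independent algebraic relations. There are examples with exactly~$n$.
A linear bound holds for orientable surfaces of every genus.
For meshes that consist mostly of moving pieces of the triangular lattice we obtain the optimal constant: asymptotically, at most half of the edge lengths can be chosen freely, which is what Bricard's symmetric construction achieves.
The proof turns a large family of flexible polyhedra into a large set of critical points of a weighted length function, and bounds this set by a degeneration.
\end{abstract}

\section*{Introduction}

A polyhedron with triangular faces is flexible if it can change its shape while all its edge lengths stay the same.
Convex polyhedra cannot do so, by Cauchy's theorem~\cite{Cauchy}.
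Neither can generic ones, as Gluck~\cite{Gluck} proved for spheres and Fogelsanger~\cite{Fogelsanger} for all surfaces.
Flexible polyhedra, such as the octahedra of Bricard~\cite{Bricard} and the embedded sphere of Connelly~\cite{Connelly}, therefore owe their motion to coincidences among their edge lengths.
How many coincidences does a motion require?

The known constructions use many.
Bricard's line-symmetric octahedra generalize to polyhedra of arbitrary size (see~\cite{Schulze,Schicho,AtlasonGuest}), but the edges then come in pairs of equal length, so half of the parameters are lost.
The known necessary conditions ask for much less.
Gaifullin and Ignashchenko~\cite{GI} proved that the Dehn invariant is constant along a flex, and Alexandrov~\cite{Alexandrov2019,Alexandrov2020} deduced that the edge lengths are linearly dependent over~$\Q$.
Call an edge a \emph{hinge} if its dihedral angle varies.
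Gallet, Grasegger, Legersk\'y, and Schicho~\cite{GGLS} showed that each hinge lies on a \emph{zero-sum cycle}, namely a cycle whose edge lengths cancel for a suitable choice of signs.
One long cycle can serve many hinges, however.
These results thus leave open whether a bounded number of relations can set an arbitrarily large surface in motion.

We show that the number of relations has to be proportional to the size of the moving part.
To our knowledge, no bound of this order was known.
For fine regular meshes, we show moreover that the symmetric construction is asymptotically optimal.
To state this, call a set of vertices \emph{hexagonal} if the stars of its elements form a piece of the triangular lattice and all edges at its elements are hinges (Definition~\ref{def:hexagonal}).
Our main result (Theorem~\ref{thm:main}) contains the following statements.

\begin{theoremnonum}
Consider a flex of an orientable polyhedron with triangular faces and $N$ pairwise distinct vertices.
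Suppose that the hinges form a graph with $n$ vertices and $\kappa$ connected components.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item At most $3N-(n-\kappa)/2$ of the coordinates of the vertices are algebraically independent over~$\Q$.
If the polyhedron is a sphere, then its edge lengths satisfy at least $(n+\kappa)/2$ independent algebraic relations.
\item Suppose that all but $b$ vertices form a hexagonal set, and let $d$ be the maximal number of algebraically independent edge lengths.
Then $d\le \frac32(N+b)-7$, and there are at least $d-3b+8$ linearly independent zero-sum cycles.
\end{enumerate}
\end{theoremnonum}

Self-intersections are allowed, and the bounds do not depend on the genus.
A smooth or semialgebraic family of dimension~$m$ always contains a point with $m$ algebraically independent coordinates.
Since $n\ge 3\kappa$, part~(1) says that polyhedra flexing at $n$ vertices have codimension at least~$n/3$.
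For spheres the bound is optimal up to a factor of two (Proposition~\ref{prop:octahedra}).

A polyhedron of fixed genus has about $3N$ edges, so part~(2) says that at most about half of the lengths are free when $b$ is small compared to~$N$.
For instance, subdivide each face of a fixed triangulation into $k^2$ triangles, as in a geodesic dome.
However the vertices are placed, a flex in which all edges are hinges leaves at most $\frac32N+O(\sqrt N)$ independent lengths.
The constant $\frac32$ in part~(2) cannot be lowered (Proposition~\ref{prop:twin}).

The model for the proof is the fact that a linear subspace on which a quadratic form of rank~$r$ vanishes has codimension at least~$r/2$.
Take a general member of a family of flexible polyhedra, and let $w_e$ be the angular velocity at the edge~$e$ at some instant.
Keep these numbers fixed, and regard the weighted length $F=\sum_e w_e\ell_e$ as a function of the positions of the vertices.
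The vector~$w$ is a linear combination of zero-sum cycles, so $F$ vanishes on the whole family.
On the other hand, the surface stays closed around each vertex, and this means that the chosen polyhedron is a critical point of~$F$.
As for quadratic forms, it follows that the codimension of the family is at least half the codimension of the critical set of~$F$.
It remains to bound this set, for weights about which we know only that they are not zero.
If it were too large, we could degenerate inside it so that one edge exerts an infinite force that no other edge compensates.

Section~\ref{sec:networks} proves these two statements on critical sets, for arbitrary graphs.
Section~\ref{sec:hinges} applies them to polyhedra, and ends with the constructions that show how far the bounds are sharp.

\section{Balanced networks}
\label{sec:networks}

In this section $(V,H)$ is a finite simple graph with $N$ vertices, possibly with isolated ones.
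We bound the dimension of the critical set of a weighted length function from below (Lemma~\ref{lem:lower}) and from above (Proposition~\ref{prop:upper}).
We work over the complex numbers, and write $q(x)=x_1^2+x_2^2+x_3^2$.
Transcendence degrees are taken over~$\Q$ unless another field is indicated.

\begin{definition}
A \emph{network} is a pair $(p,\ell)$, where $p\colon V\to\C^3$ is injective and $\ell\in(\C\setminus\{0\})^H$ satisfies $\ell_{uv}^2=q(p_u-p_v)$ for all $uv\in H$.
We denote the variety of networks by~$Y$.
\end{definition}

The variety $Y$ is defined over~$\Q$ and is an unramified finite cover of an open subset of~$\C^{3N}$.
Hence it is smooth of dimension~$3N$, and the entries of~$p$ are local coordinates on it.

\begin{definition}
Let $w\in\C^H$, and put $F_w=\sum_{e\in H}w_e\ell_e$.
The \emph{force} of an edge $uv$ at~$u$ is
\[
 \varphi_{uv}=w_{uv}\,\frac{p_v-p_u}{\ell_{uv}}=-\varphi_{vu}.
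\]
A network is \emph{balanced} for~$w$ if it is a critical point of~$F_w$, that is, if
\begin{equation}
\label{eq:balance}
 \sum_{v\,:\,uv\in H}\varphi_{uv}=0\qquad\text{for all }u\in V.
\end{equation}
We denote the set of these networks by $Z_w\subset Y$.
\end{definition}

\begin{lemma}
\label{lem:lower}
Let $y=(p,\ell)$ be a network, and let $\tau=\trdeg\Q(p)$.
Let $R\subset\Q^H$ be a subspace of dimension~$z$ such that $\sum_e r_e\ell_e=0$ for all $r\in R$.
If $y$ is balanced for a non-zero vector $w\in R\otimes\C$, then the local dimension of~$Z_w$ at~$y$ satisfies
\[
 \dim_y Z_w\ge 2\tau-3N\qquad\text{and}\qquad \dim_y Z_w\ge\tau-z+1.
\]
\end{lemma}
\begin{proof}
Let $X\subset Y$ be the smallest closed subvariety defined over~$\overline\Q$ that contains~$y$.
It is irreducible of dimension~$\tau$.
Its singular locus is a proper closed subset defined over~$\overline\Q$, so $X$ is smooth at~$y$.
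For $r\in R$, the function $F_r$ is defined over~$\Q$ and vanishes at~$y$, hence on~$X$.
By linearity, $F_w$ vanishes on~$X$.

Put $c=3N-\tau$.
Choose holomorphic coordinates $\xi_1,\dots,\xi_{3N}$ on~$Y$ centered at~$y$ in which $X$ is given by $\xi_1=\dots=\xi_c=0$.
Near~$y$ we can write
\[
 F_w=\xi_1g_1+\dots+\xi_cg_c
\]
with holomorphic functions~$g_i$.
Since $dF_w(y)=0$, all $g_i$ vanish at~$y$.
The common zero set of $\xi_1,\dots,\xi_c,g_1,\dots,g_c$ therefore contains~$y$, and has dimension at least $3N-2c=2\tau-3N$ there.
By the product rule it lies in~$Z_w$.
This proves the first inequality.

For the second, rescale $w$ so that one of its coordinates in a basis of~$R$ equals~$1$.
This does not change~$Z_w$, and now $\trdeg\Q(w)\le z-1$.
The smallest closed subvariety containing~$y$ and defined over the algebraic closure of~$\Q(w)$ lies in~$Z_w$, and has dimension at least $\tau-(z-1)$.
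\end{proof}

The upper bound is the key step.
We use a valuation, in the spirit of the proof of the bellows theorem in~\cite{CSW} and of the limit realizations in~\cite{GGLS}.
To keep the degeneration under control we need Rado's theorem~\cite{Rado}: given finitely many subsets of a matroid such that any $j$ of them have a union of rank at least~$j$, one can pick distinct elements, one from each subset, that form an independent set.

\begin{proposition}
\label{prop:upper}
Suppose that $(V,H)$ has $\gamma$ connected components and that $w_e\ne0$ for all $e\in H$.
Then $\dim Z_w\le 2N+\gamma$.
\end{proposition}
\begin{proof}
Assume that $\dim Z_w>2N+\gamma$.

\smallskip
\emph{Step 1: a minimal set of moving vertices.}
Call $W\subset V$ \emph{mobile} if $Z_w$ has an irreducible subvariety of dimension greater than $2|W|$ on which $p_v$ is constant for every $v\notin W$.
The empty set is not mobile, since $p$ determines $\ell$ up to signs.
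Choose a root in each component of the graph.
Some fiber of the projection of~$Z_w$ to the positions of the roots has dimension greater than $2N+\gamma-3\gamma=2(N-\gamma)$.
So the set of all other vertices is mobile.

Let $W$ be a minimal mobile set containing no root.
Let $Z$ be a subvariety as in the definition, and let $K=\C(Z)$.
We regard each $p_v$ as a point of~$K^3$.
For $v\notin W$ these are pairwise distinct points of~$\C^3$.
We have
\begin{equation}
\label{eq:hall}
 \trdeg_\C\C(p_v: v\in S)\ge 2|S|+1\qquad\text{for all non-empty }S\subset W.
\end{equation}
Otherwise the fibers of $Z\to(\C^3)^S$ would have dimension greater than $2|W\setminus S|$, and $W\setminus S$ would be mobile.

Since $W$ is non-empty and contains no root, there is an edge $ao\in H$ with $a\in W$ and $o\notin W$.
Apply Rado's theorem in the matroid of algebraic independence over~$\C$, listing the set of the three coordinates of~$p_v$ twice for each $v\in W\setminus\{a\}$ and three times for $v=a$.
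The hypothesis holds by~\eqref{eq:hall}.
We obtain two coordinates of each $p_v$ with $v\in W$, which we call \emph{free}, such that all free coordinates together with the third coordinate of~$p_a$ are algebraically independent over~$\C$.

\smallskip
\emph{Step 2: the degeneration.}
These $2|W|+1$ elements generate a rational function field, in which $q(p_a-p_o)$ is an irreducible polynomial.
Extend the valuation defined by this polynomial to~$K$.
Let $\cO$ be the valuation ring, and denote residues by a bar.
All free coordinates lie in~$\cO$.
Their residues are algebraically independent over~$\C$, because $q(p_a-p_o)$ divides no non-zero polynomial in the free coordinates.

Call a vertex $v$ \emph{finite} if $p_v\in\cO^3$.
The vertex~$a$ and all vertices outside~$W$ are finite.
Call an edge $uv$ \emph{null} if $u$ and~$v$ are finite and $q(\bar p_u-\bar p_v)=0$.
The edge $ao$ is null, so $\ell_{ao}$ lies in the maximal ideal.
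Since $\bar p_a\neq\bar p_o$ and $w_{ao}\ne0$, we get
\begin{equation}
\label{eq:infinite}
 \varphi_{ao}\notin\cO^3.
\end{equation}
In contrast,
\begin{equation}
\label{eq:finite}
 \varphi_{uv}\in\cO^3\quad\text{if $u$ is finite and $uv$ is not null.}
\end{equation}
Indeed, if $v$ is finite, then $\ell_{uv}$ is a unit.
If $v$ is not finite, then exactly one coordinate~$s$ of $p_v-p_u$ lies outside~$\cO$.
In that case $(p_v-p_u)/s\in\cO^3$, and $(\ell_{uv}/s)^2$ has residue~$1$.

\smallskip
\emph{Step 3: the null edges at $a$ extend to a tree.}
Let $S$ be the set of vertices that can be reached from~$a$ by null edges with both ends in~$W$.
Enumerate it as $u_1=a,u_2,\dots,u_m$, so that each $u_j$ with $j>1$ is joined to an earlier one by a null edge.
Put
\[
 B_j=(V\setminus W)\cup\{u_1,\dots,u_j\}\qquad(0\le j\le m).
\]
Each $u_j$ has a null edge to~$B_{j-1}$; for $j=1$ this is $ao$.
We claim that it has only one.

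Let $k_j$ consist of the elements of the residue field that are algebraic over the field generated by~$\C$ and the residues of the free coordinates of $u_1,\dots,u_j$.
The null edge from~$u_j$ to~$B_{j-1}$ gives a monic quadratic equation for the remaining coordinate of~$\bar p_{u_j}$.
By induction, $\bar p_v\in k_j^3$ for all $v\in B_j$.
Moreover, the two free coordinates of~$\bar p_{u_j}$ are algebraically independent over~$k_{j-1}$.
In particular, the points $\bar p_v$ with $v\in B_m$ are pairwise distinct.

Suppose that $u_j$ has null edges to two vertices $v,v'\in B_{j-1}$.
Then $\bar p_{u_j}$ lies on the cones $q(x-\bar p_v)=0$ and $q(x-\bar p_{v'})=0$.
These are absolutely irreducible surfaces with different apexes, so they meet in a curve defined over~$k_{j-1}$.
A point on such a curve cannot have two coordinates that are algebraically independent over~$k_{j-1}$.
This proves the claim.

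It follows that $ao$ is the only null edge with exactly one end in~$S$.
Now add the equations~\eqref{eq:balance} for all $u\in S$.
The edges inside~$S$ cancel.
By~\eqref{eq:finite}, all remaining terms other than $\varphi_{ao}$ lie in~$\cO^3$.
This contradicts~\eqref{eq:infinite}.
\end{proof}

\section{Hinges and independent edge lengths}
\label{sec:hinges}

By a \emph{polyhedron} we mean a simplicial triangulation of a closed, connected, oriented surface.
We write $V$ and $E$ for its sets of vertices and edges, and $N=|V|$.

\begin{definition}
A \emph{realization} is an injective map $\rho\colon V\to\R^3$ under which no face becomes collinear.
A \emph{flex} is a real-analytic family $\rho(t)$ of realizations, defined on an open interval containing~$0$, such that the edge lengths $\lambda=(\lambda_e)_{e\in E}$ are constant and some dihedral angle is not.
An edge with non-constant dihedral angle is a \emph{hinge}.
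The \emph{hinge graph} consists of the hinges and their endpoints.
\end{definition}

By the curve selection lemma, every realization that admits a non-trivial continuous deformation with constant edge lengths belongs to a flex in this sense.

\begin{definition}
\label{def:hexagonal}
Fix a flex, and let $H$ be its set of hinges.
A \emph{zero-sum cycle} is a vector $c\in\{0,1,-1\}^H$ whose support is a cycle and which satisfies $\sum_e c_e\lambda_e=0$.

Triangulate the plane with vertex set~$\Z^2$ and edge directions $(1,0)$, $(0,1)$, $(1,1)$.
A set $U\subset V$ is \emph{hexagonal} if all edges meeting~$U$ are hinges, and there is an injective map~$\iota$ from the vertices of~$U$ and their neighbors to~$\Z^2$ that sends the star of each $v\in U$ isomorphically onto the star of~$\iota(v)$.
\end{definition}

A hexagonal set may be empty or disconnected.
For example, let each face of a fixed polyhedron be subdivided into $k^2$ triangles, and suppose that all edges are hinges.
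The vertices at distance at least two from the original edges form a hexagonal set, which omits only $O(k)$ vertices.

We can now state the main result in full.

\begin{theorem}
\label{thm:main}
Consider a flex with edge lengths~$\lambda$ whose hinge graph has $n$ vertices and $\kappa$ components.
Let $U$ be a hexagonal set, and let $z$ be the dimension of the span of the zero-sum cycles.
Put
\[
 r=\max\{\,n-\kappa,\ 3|U|\,\},\qquad
 \mu=\begin{cases}\kappa&\text{if the polyhedron is a sphere,}\\ 1&\text{otherwise.}\end{cases}
\]
Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every realization $\rho$ in the flex satisfies $\trdeg\Q(\rho)\le 3N-r/2$;
\item $\trdeg\Q(\lambda)\le 3N-6-\mu-r/2$;
\item $z\ge\trdeg\Q(\lambda)+r-3N+7+\mu$.
\end{enumerate}
\end{theorem}

By the \emph{number of independent relations} among the edge lengths we mean $|E|-\trdeg\Q(\lambda)$.
A sphere has $3N-6$ edges, so by~(b) this number is at least $\kappa+(n-\kappa)/2=(n+\kappa)/2$.
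Part~(2) of the theorem in the introduction follows from (b) and~(c) with $|U|=N-b$.

The proof has three parts.
We first check that the angular velocities of a flex satisfy the hypotheses of Lemma~\ref{lem:lower} (Lemmas~\ref{lem:balanced} and~\ref{lem:span}).
We then improve Proposition~\ref{prop:upper} on hexagonal sets (Lemma~\ref{lem:hexagonal}).
Finally, we pass from coordinates to edge lengths (Lemma~\ref{lem:fiber}).

Fix a flex, and use the notation of Section~\ref{sec:networks} for the graph $(V,H)$.
The pair $y(t)=(\rho(t),\lambda|_H)$ is a network.
For a face~$f$, let $M_f(t)$ be the direct isometry with $M_f(t)\rho_v(0)=\rho_v(t)$ for all $v\in f$.
Let $e=uv$ be an edge, directed from $u$ to~$v$, with the face $f$ on its left and $f'$ on its right.
Then
\[
 A_e(t)=M_f(t)^{-1}M_{f'}(t)
\]
is a rotation about the line directed from $\rho_u(0)$ to~$\rho_v(0)$.
Let $\theta_e(t)$ be its angle, chosen analytic with $\theta_e(0)=0$.
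Reversing~$e$ inverts the rotation and reverses its axis, so $\theta_e$ does not depend on the direction of~$e$.
Up to sign, it is the change of the dihedral angle.
We put $w(t)=(\theta_e'(t))_{e\in H}$.

The first lemma is the classical passage from an infinitesimal flex to a stress; see~\cite{Gluck}.

\begin{lemma}
\label{lem:balanced}
The network $y(t)$ is balanced for~$w(t)$.
\end{lemma}
\begin{proof}
Let $\Omega_f$ be the angular velocity vector of~$M_f$.
Differentiating $M_{f'}=M_fA_e$ gives
\[
 \Omega_{f'}-\Omega_f=\theta'_e\,\frac{\rho_v-\rho_u}{\lambda_e}.
\]
Sum over the edges leaving~$u$.
The left sides cancel, and only hinges contribute on the right.
\end{proof}

In particular, the hinge graph has no vertex of degree one, and so $n\ge3\kappa$.

The constancy of the Dehn invariant implies that $w(t)$ lies in the real span of the rational linear relations among the lengths of the hinges \cite{GI,Alexandrov2020}.
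This would suffice for parts (a) and~(b) of the theorem.
For part~(c) we need the following refinement, which links that fact to the cycles of~\cite{GGLS}.
The use of lattices attached to the faces follows recent work on the volume of flexible hyperbolic polyhedra~\cite{Li,Even}.

\begin{lemma}
\label{lem:span}
For every $t$, the vector $w(t)$ is a real linear combination of zero-sum cycles.
\end{lemma}
\begin{proof}
Identify $\R^3$ with the traceless Hermitian $2\times2$ matrices, so that a vector of length~$s$ has eigenvalues~$\pm s$ and rotations are conjugations by elements of~$\mathrm{SU}(2)$.
Lift the linear part of~$M_f(t)$ to an analytic path $g_f(t)\in\mathrm{SU}(2)$ with $g_f(0)=1$.
For a directed edge $e=uv$ as above, put $P_e=\rho_v-\rho_u$, so that $P_e=g_fP_e(0)g_f^{-1}$.
The matrix $g_f^{-1}g_{f'}$ acts on the eigenlines of~$P_e(0)$ for the eigenvalues $\lambda_e$ and~$-\lambda_e$ by scalars $\zeta_e$ and~$\zeta_e^{-1}$.
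After changing the sign of the identification if necessary, we have $\zeta_e=\exp(i\theta_e/2)$ for all~$e$.

Let $K$ be the field of functions of~$t$ generated over~$\C$ by the entries of all~$g_f$.
Let $\ord$ be a discrete valuation of~$K$ that is trivial on~$\C$, with ring~$\cO$ and uniformizer~$\pi$, and put $m_e=\ord\zeta_e$.
We claim that $(2m_e)_{e\in H}$ is a sum of zero-sum cycles.

The homothety classes of $\cO$-lattices in~$K^2$ are the vertices of a tree, whose edges are given by the inclusions $\pi L\subsetneq L'\subsetneq L$ \cite[Chapter~II, \S1.1]{Serre}.
Assign to each face~$f$ the class of $L_f=g_f\cO^2$.
Given the directed edge~$e$, let $a$ and $b$ be the images under~$g_f$ of eigenvectors of~$P_e(0)$ in~$\C^2$ for $\lambda_e$ and~$-\lambda_e$.
Then
\[
 P_ea=\lambda_ea,\qquad P_eb=-\lambda_eb,\qquad L_f=\cO a+\cO b,\qquad L_{f'}=\cO\zeta_ea+\cO\zeta_e^{-1}b.
\]
Hence the path from $[L_f]$ to $[L_{f'}]$ consists of the classes of $\cO\pi^ja+\cO b$, where $j$ runs from $0$ to~$2m_e$.
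Represent one of its steps, from $[L]$ to~$[L']$, by lattices with $\pi L\subsetneq L'\subsetneq L$.
The quotient $L/L'$ is generated by a multiple of~$a$ if $m_e>0$, and by a multiple of~$b$ if $m_e<0$.
So $P_e$ preserves $L$ and~$L'$, and acts on $L/L'$ as the scalar $\sign(m_e)\lambda_e$.

Now fix an edge of the tree, given by $L'\subset L$.
Removing it splits the tree in two.
Let $T$ be the set of faces whose lattices lie on the side of~$[L]$.
The directed edges whose paths contain the step from $[L]$ to~$[L']$ are exactly those in the oriented boundary of~$T$.
They are hinges, since $m_e\ne0$ for them.
This boundary is a union of edge-disjoint directed cycles.
Along each of them $\sum P_e=0$, and the action on $L/L'$ gives $\sum\sign(m_e)\lambda_e=0$.
So each of these cycles, with the signs $\sign(m_e)$, is a zero-sum cycle.
Add them up over all edges of the tree, taking each in one direction.
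The hinge~$e$ is counted $2|m_e|$ times, which proves the claim.

Finally, let $\alpha\in\Z^H$ be orthogonal to all zero-sum cycles.
By the claim, $\prod_e\zeta_e^{\alpha_e}$ has order zero for every discrete valuation of~$K$ that is trivial on~$\C$.
As $K$ is finitely generated over~$\C$, this product is constant.
Its logarithmic derivative gives $\sum_e\alpha_e\theta'_e=0$.
Such vectors~$\alpha$ span the orthogonal complement of the zero-sum cycles, and the statement follows.
\end{proof}

On a hexagonal set, the linearized equations can be solved one vertex at a time.

\begin{lemma}
\label{lem:hexagonal}
Let $U$ be hexagonal.
Suppose that, at time~$t$, no hinge has zero angular velocity or perpendicular faces.
Then $\dim_{y(t)}Z_{w(t)}\le 3N-3|U|$.
\end{lemma}
\begin{proof}
We omit $t$ from the notation.
Let $\Pi_{uv}$ be the orthogonal projection onto the plane perpendicular to $\rho_v-\rho_u$, extended $\C$-linearly; we extend the scalar product bilinearly.
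Differentiating~\eqref{eq:balance} shows that a tangent vector $\delta\in(\C^3)^V$ of~$Z_w$ at~$y$ satisfies
\begin{equation}
\label{eq:linear}
 \sum_{v\,:\,uv\in H}\frac{w_{uv}}{\lambda_{uv}}\,\Pi_{uv}(\delta_v-\delta_u)=0\qquad\text{for all }u\in V.
\end{equation}
It is enough to show that no non-zero solution is supported in~$U$.

Suppose that $\delta$ is such a solution.
Identify the vertices of~$U$ and their neighbors with points of~$\Z^2$ by~$\iota$, and put $h(i,j)=2i+j$.
Choose $v$ in the support of~$\delta$ with $h(v)$ maximal, and consider its neighbors
\[
 x=v+(1,1),\qquad u=v+(1,0),\qquad s=v-(0,1).
\]
Then $\delta_x=\delta_u=0$.
A vertex of the support that is adjacent to $x$ or~$u$ in the polyhedron belongs to~$U$, so it is adjacent to the same vertex in the lattice.

The only lattice neighbor of~$x$ with $h\le h(v)$ is~$v$.
So equation~\eqref{eq:linear} at~$x$ gives $\Pi_{xv}\delta_v=0$, that is, $\delta_v=\beta(\rho_x-\rho_v)$ with $\beta\ne0$.
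The only lattice neighbors of~$u$ with $h\le h(v)$ are $v$ and~$s$.
Take the scalar product of equation~\eqref{eq:linear} at~$u$ with $\rho_s-\rho_u$.
This removes the term of~$s$ and leaves
\[
 \bigl\langle\Pi_{uv}(\rho_x-\rho_v),\,\rho_s-\rho_u\bigr\rangle=0.
\]
The two faces at the hinge $uv$ are $uvx$ and $uvs$.
The left side is the product of their altitudes over~$uv$ and the cosine of the dihedral angle between them.
None of these factors is zero, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:fiber}
The realizations that belong to some flex with edge lengths~$\lambda$ and set of hinges~$H$ contain a smooth manifold of dimension $6+\mu$.
\end{lemma}
\begin{proof}
Choose $t_0$ with $\theta_e'(t_0)\ne0$ for all hinges.
The images of the $\rho(t)$ under direct isometries, for $t$ near~$t_0$, form a manifold of dimension~$7$.
This settles the case $\mu=1$.

Suppose that the polyhedron is a sphere.
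Take parameters $t_1,\dots,t_\kappa$ near~$t_0$.
Assign the rotation $A_e(t_j)$ to each directed edge~$e$ in the $j$-th component of the hinge graph, and the identity to all other edges.
All hinges at a vertex lie in one component, so the product of these rotations around any vertex is the identity, as it is in the given flex.
Since the sphere is simply connected, there are direct isometries $\widetilde M_f$ such that $\widetilde M_f^{-1}\widetilde M_{f'}$ is the rotation assigned to the edge between $f$ and~$f'$.
We normalize one of them to be the identity.
The point $\widetilde M_f\rho_v(0)$ does not depend on the face $f$ containing~$v$.
For parameters close to~$t_0$, these points define a realization $\rho(t_1,\dots,t_\kappa)$.
Shifting all parameters by the same amount gives a flex through it with lengths~$\lambda$ and hinges~$H$.
The angle at a hinge in the $j$-th component is a local coordinate for~$t_j$.
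Together with the direct isometries, we obtain a manifold of dimension $6+\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A non-zero analytic function has countably many zeros.
We can therefore choose~$t$ so that the hypothesis of Lemma~\ref{lem:hexagonal} holds, and so that every polynomial over~$\Q$ that vanishes at~$\rho(t)$ vanishes along the whole flex.
By the second condition, $\tau=\trdeg\Q(\rho(t))$ is the largest transcendence degree of a realization in the flex.

The graph $(V,H)$ has $N-n+\kappa$ components, counting isolated vertices.
Proposition~\ref{prop:upper} and Lemma~\ref{lem:hexagonal} give
\[
 \dim_{y(t)}Z_{w(t)}\le 3N-r.
\]
By Lemmas~\ref{lem:balanced} and~\ref{lem:span}, we may apply Lemma~\ref{lem:lower} with $R$ the rational span of the zero-sum cycles.
This yields
\begin{equation}
\label{eq:tau}
 \tau\le 3N-\frac r2\qquad\text{and}\qquad\tau\le 3N-r+z-1.
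\end{equation}
The first inequality is~(a).

The numbers $r$ and $z$ depend only on $\lambda$, $H$, and~$U$.
So the bounds~\eqref{eq:tau} hold for the transcendence degree of every point of the manifold in Lemma~\ref{lem:fiber}.
Since $\Q(\lambda)$ is countable, this manifold contains a realization $\tilde\rho$ with $6+\mu$ coordinates that are algebraically independent over~$\Q(\lambda)$.
The lengths are algebraic over~$\Q(\tilde\rho)$, and hence
\[
 \trdeg\Q(\lambda)+6+\mu\le\trdeg\Q(\tilde\rho).
\]
Combining this with the two bounds gives (b) and~(c).
\end{proof}

We turn to sharpness.
The first construction shows that the number of relations need not exceed~$n$.

\begin{proposition}
\label{prop:octahedra}
For every $\kappa\ge1$ there is a flexible sphere whose hinge graph has $n=6\kappa$ vertices and whose edge lengths satisfy exactly $n$ independent relations.
\end{proposition}
\begin{proof}
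A generic triangle and its image under the half-turn about a generic line are opposite faces of a flexible octahedron~\cite{Bricard}.
Its twelve edges form six pairs of equal length.
The six lengths are algebraically independent, and three of them belong to the triangle.
No three edges at a vertex are coplanar, so Lemma~\ref{lem:balanced} shows that all twelve edges are hinges.

Take a generic realization of a triangulated sphere with $\kappa$ pairwise disjoint faces.
Its edge lengths are algebraically independent~\cite{Gluck}.
On each of these faces build such an octahedron, using independent generic lines, and delete the common face.
Let all the octahedra flex while the original sphere stays fixed.
Each of them contributes six vertices to the hinge graph, nine new edges, and three new independent lengths.
\end{proof}

The second construction shows that the coefficient of~$|U|$ in Theorem~\ref{thm:main}(b) is optimal.
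It is an instance of the twinning of Atlason and Guest~\cite{AtlasonGuest}.
To see that the edges move, we use a theorem of Whiteley~\cite{Whiteley}: if one adds an edge to the graph of a $4$-connected triangulated sphere and then deletes any edge, the result is infinitesimally rigid, with independent edge constraints, for generic positions of the vertices in~$\R^3$.

\begin{proposition}
\label{prop:twin}
For every $k\ge2$ there is a flexible sphere with $2(k+1)^2+4$ vertices, in which all but at most four edges are hinges, which has a hexagonal set of $2(k-1)^2$ vertices, and for which $\trdeg\Q(\lambda)=|E|/2$.
\end{proposition}
\begin{proof}
Take the triangulated square $\{0,\dots,k\}^2$ in the lattice.
Surround it by a cycle $abcd$, and join each of these four vertices to all vertices of one side of the square.
This gives a triangulated disk~$D$, with $m$ edges, say.
Adding the edge $ac$ yields a triangulated sphere without separating triangles, which is therefore $4$-connected.
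If $e$ is an interior edge of~$D$, then the two vertices $s_e,s'_e$ opposite to~$e$ are not adjacent in this sphere.
By Whiteley's theorem, all the graphs $D+s_es'_e$ are infinitesimally rigid with independent constraints at a generic realization of~$D$.

These properties are preserved by invertible affine maps, so we may assume that $a,b,c,d$ span a regular tetrahedron.
Near this realization, the map to the $m$ edge lengths of~$D$ is a submersion.
Modulo isometries its fibers are curves, along which each distance $|s_es'_e|$ has non-zero derivative.

Whenever $|ab|=|cd|$ and $|bc|=|da|$, the four points admit a half-turn that exchanges $a$ with~$c$ and $b$ with~$d$, and it depends analytically on them.
Glue $D$ to its image under this half-turn along $abcd$.
The result is a triangulated sphere with $2m-4$ edges.
After a small perturbation of the interior vertices of~$D$, its vertices are distinct.
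By the submersion property, we can perturb further so that the two equalities hold and the remaining $m-2$ lengths are algebraically independent.
The motion of~$D$ preserves the two equalities, and so extends to a flex of the sphere.
All interior edges of the two disks are hinges, and the interior points of the two squares form a hexagonal set.
\end{proof}

Some assumption on coinciding vertices is needed in Theorem~\ref{thm:main}(a).
Bipyramids whose two apexes coincide form a family of codimension three, and they flex at all their vertices as soon as the equator has at least four edges.
Orientability is used in Lemmas~\ref{lem:balanced} and~\ref{lem:span}, and we do not know whether it can be dropped.

Two questions about the constants remain open.
We do not know whether every flexible sphere satisfies at least $n$ relations, as in Proposition~\ref{prop:octahedra}.
Nor do we know whether the exact bound $\trdeg\Q(\lambda)\le|E|/2$ holds for every triangulation when all edges are hinges.

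\end{document}
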